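\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\tr}{\mathrm{tr}}
\begin{document}

\title{Solvability of Stochastic Differential Equations under
$G$--Expectation: Pathwise Uniqueness and the Osgood Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract. }{\small We determine when an elliptic stochastic
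differential equation driven by $G$--Brownian motion, with measurable drifts and
continuous diffusion coefficient, has a solution in $M_G^2$. This happens if and
only if pathwise uniqueness holds for every admissible volatility. The condition
is also sufficient for degenerate continuous coefficients and for elliptic
measurable ones. We deduce existence and uniqueness for elliptic equations in
$\R^n$ under an Osgood condition on the $L^n$--modulus of continuity of the
drifts and the $L^{2n}$--modulus of the diffusion coefficient. The integral test
and both exponents are optimal. In particular, for every nonlinear $G$ there is a
bounded H\"older function $b$ for which $dX=b(X)dt+dB$ has no solution.}
\medskip

\noindent\textbf{MSC Classification Numbers: }60H10, 60G65, 60H50, 35K55

\section{Introduction}

This paper aims to find out how far the Lipschitz condition can be relaxed in
Peng's existence and uniqueness theorem \cite[Section 7]{Peng} for the equation
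\begin{equation}
X_t=x_0+\int_0^t b(X_s)ds+\int_0^t h_{ij}(X_s)d\langle B^i,B^j\rangle_s
+\int_0^t\sigma(X_s)dB_s \label{SDE}
\end{equation}
in $\R^n$, where $B$ is a $d$--dimensional $G$--Brownian motion. A solution has
to belong to the space $M_G^2$. It must therefore be approximable by Lipschitz
functionals of $B$ uniformly over a family of probability measures which in
general has no dominating measure. Solving the equation under each measure
separately does not give this.

We first identify what is missing. If the coefficients are continuous, or if they
are measurable and the equation is elliptic, then pathwise uniqueness for all
driving martingales with admissible volatility implies that (\ref{SDE}) has a
unique solution in $M_G^2$. For elliptic equations with continuous $\sigma$ the
converse is true as well: the mere existence of a solution in $M_G^2$ forces
pathwise uniqueness (Theorem \ref{Thm-YW}).

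We then give a condition on the coefficients. Let $\omega_p(f,r)$ be the local
modulus of continuity of $f$ in $L^p$. An elliptic equation is uniquely solvable
as soon as
\begin{equation}
\int_{0+}\frac{r\,dr}{r^2+r\,\omega_p(b,r)+r\,\omega_p(h,r)
+\omega_{2p}(\sigma,r)^2}=\infty \label{Osgood}
\end{equation}
with $p=n$ (Theorem \ref{Thm-Osgood}). No continuity is required. For instance,
$b,h\in W^{1,n}_{loc}$ and $\sigma\in W^{1,2n}_{loc}$ are allowed, and so are
drifts of bounded variation when $n=1$.

Finally we show that this is optimal. For $n\geq2$ the integral test is
necessary, even for uniform moduli of continuity (Theorem \ref{Thm-test}), and
neither of the exponents $n$ and $2n$ can be lowered (Theorem \ref{Thm-exp}). The
case of additive noise differs sharply from the classical one. By the theorems of
Zvonkin \cite{Zv} and Veretennikov \cite{Ver}, the equation $dX=b(X)dt+dB$ with a
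standard Brownian motion has a unique strong solution for every bounded
measurable $b$. If $G$ is nonlinear, however small the uncertainty may be, it is
solvable for all bounded $b$ with modulus of continuity $\rho$ only when
$\int_{0+}dr/\rho(r)=\infty$ (Theorem \ref{Thm-add}).

After \cite{Peng}, the Lipschitz theory was developed by Gao \cite{Gao} and
extended to locally Lipschitz coefficients by Li, Lin and Lin \cite{LLL}. The
closest earlier result is due to Bai and Lin \cite{BL}. They proved existence and
uniqueness under what is, up to concavity assumptions, condition (\ref{Osgood})
with $p=\infty$, and they pointed out that a theorem of Yamada--Watanabe type
\cite{YW} was lacking in the $G$--framework. Their coefficients may be random and
time dependent; ours, like Peng's, depend on the state only. Weak solutions under
nonlinear expectations were constructed by Guo, Pan and Peng \cite{GPP}. Hu, Wang
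and Zheng \cite{HWZ} used Krylov's estimate to show that Borel functions of
nondegenerate $G$--It\^o processes are admissible integrands, and we use their
observation. For classical equations, examples of pathwise nonuniqueness were
given by Watanabe and Yamada \cite{WY} and Barlow \cite{Bar} with irregular
$\sigma$, and recently by Hess-Childs and Rowan \cite{HR} with additive noise and
drifts of negative regularity.

Several of our arguments have classical models. The passage from pathwise
uniqueness to convergence of approximations follows Kaneko and Nakao \cite{KN}
and Gy\"ongy and Krylov \cite{GK}. The converse is a nonlinear counterpart of
Cherny's theorem \cite{Ch} that strong existence and uniqueness in law imply
pathwise uniqueness. Two--point inequalities for Sobolev coefficients are used in
\cite{CDL} and \cite{CJ}, and are combined with an Osgood modulus in \cite{LL}.
Here the function in the two--point inequality changes from one scale to the
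next, and a version of Krylov's estimate treats all the scales at once. Our
counterexamples use correctors, as in periodic homogenization, and lacunary
embeddings of the kind introduced by Assouad \cite{As}.

The plan is the following. Section 2 fixes the framework. Section 3 contains
Krylov's estimate and a lemma on limits of solutions. In Section 4 we relate
solvability to pathwise uniqueness, and in Section 5 we prove the sufficiency of
(\ref{Osgood}). Equations without solution are constructed in Section 6. Three
elementary lemmas on lacunary series are left to the Appendix.

\section{$G$--SDEs and their drivers: the framework}

Fix $T>0$. Let $\Gamma\subset\R^{d\times d}$ be nonempty and compact, let
$\Sigma$ be the convex hull of $\{\gamma\gamma^T:\gamma\in\Gamma\}$, and set
\[
G(A)=\tfrac12\max_{a\in\Sigma}\tr[aA],\qquad A\in\mathbb{S}_d .
\]
Every nonempty compact convex set of nonnegative symmetric matrices can occur as
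$\Sigma$. The function $G$ is linear exactly when $\Sigma$ is a single point.

We call a \textbf{driver} any continuous $\R^d$--valued martingale $M$, on any
filtered probability space satisfying the usual conditions, such that $M_0=0$ and
$d\langle M\rangle_t=a_tdt$ with $a_t\in\Sigma$. Let $\cP$ be the set of laws of
drivers and let $B$ be the canonical process. The $G$--expectation has the
representation
\[
\E[\xi]=\sup_{P\in\cP}E_P[\xi],
\]
see \cite{DHP} and, for this choice of $\cP$, \cite[Section 3]{DNS}. The space
$L_G^2(\cH_t)$ is the completion, under $\E[|\xi|^2]^{1/2}$, of the bounded
Lipschitz functions of finitely many $B_s$, $s\leq t$. The space $M_G^2$ is the
completion of the adapted step processes built from such variables under
$\E[\int_0^T|\eta_t|^2dt]^{1/2}$. In \cite{Peng} the stronger norm
$(\int_0^T\E[|\eta_t|^2]dt)^{1/2}$ is used; we write $\bar M_G^2\subset M_G^2$
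for that completion. The solutions we construct lie in the smaller space, and our
nonexistence results hold in the larger one.

Elements of these spaces are identified with random variables or processes which
are defined up to null sets under each $P\in\cP$. Under each $P$ the
$G$--integrals agree with the classical ones, since they do so for step
processes. We use two results of \cite{Peng}. The first is that (\ref{SDE}) has a
solution in $\bar M_G^2$ when the coefficients are Lipschitz. The second, from
Section 6.1 there, is the identity
\begin{equation}
\E\Big[\frac12\int_0^t\eta_s^{ij}d\langle B^i,B^j\rangle_s
-\int_0^tG(\eta_s)ds\Big]=0 . \label{Gmart}
\end{equation}
It is proved for $\mathbb{S}_d$--valued step processes $\eta$ and extends by
continuity to $M_G^2$.

\emph{Throughout the paper the coefficients $b,h_{ij}:\R^n\to\R^n$ and
$\sigma:\R^n\to\R^{n\times d}$ are Borel functions of at most linear growth.} We
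write $\bc=(b,h,\sigma)$ and $b_a=b+a^{ij}h_{ij}$, and $O_R$ is the open ball of
radius $R$ about the origin. Two further conditions will appear:
\begin{itemize}
\item[\textbf{(C)}] $\bc$ is continuous.
\item[\textbf{(E)}] For each $R$ there is $c_R>0$ such that
$\sigma(x)a\sigma(x)^T\geq c_RI_n$ for all $x\in O_R$ and $a\in\Sigma$.
\end{itemize}

\begin{definition}
A \textbf{$G$--solution} is a process $X\in M_G^2$ such that $\bc(X)\in M_G^2$
and (\ref{SDE}) holds. Given a driver $M$, an \textbf{$M$--solution} is a
continuous adapted process which satisfies (\ref{SDE}) in the classical sense
with $M$ in place of $B$. \textbf{Pathwise uniqueness} holds at $x_0$ if, for
every driver $M$, any two $M$--solutions starting from $x_0$ are
indistinguishable.
\end{definition}

For a $G$--solution we always take the version given by the right side of
(\ref{SDE}). Then $X_t\in L_G^2(\cH_t)$ for every $t$, and $X$ is a $B$--solution
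under every $P\in\cP$. By the inequalities of Burkholder and Gronwall, all
$M$--solutions satisfy
\begin{equation}
E[\sup_{t\leq T}|X_t|^4]\leq C,\qquad E[|X_t-X_s|^4]\leq C|t-s|^2, \label{mom}
\end{equation}
where $C$ depends only on $T$, $\Sigma$, the dimensions, the growth constant and
a bound for $|x_0|$.

\section{Krylov's estimate and limits of solutions}

Let $\xi$ be a continuous semimartingale in $\R^n$ on a bounded time interval,
with drift $\beta_tdt$ and $d\langle\xi\rangle_t=q_tdt$. Let
$S_t=\int_0^t\dot S_sds$, where $\dot S\geq0$ is bounded and progressively
measurable. Krylov's estimate says that, for all Borel $f\geq0$,
\begin{multline}
E\int(\dot S_t\det q_t)^{\frac1{n+1}}f(S_t,\xi_t)dt\\
\leq C_n\Big(E\int\tr\,q_t\,dt+\Big(E\int|\beta_t|dt\Big)^2\Big)^{\frac{n}{2n+2}}
\|f\|_{L^{n+1}(\R^{n+1})}. \label{Kr}
\end{multline}
See \cite[Lemma 5.1]{Kr86}. We quote the form given in \cite[Lemma 4.1]{Kr20},
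whose proof applies to every $n\geq1$. Taking $S_t=t$ we see that, under (E),
\begin{equation}
E\int_0^T|f(t,X_t)|\I_{O_R}(X_t)dt\leq C_R\|f\|_{L^{n+1}((0,T)\times O_R)}
\label{Kr2}
\end{equation}
for all $M$--solutions, with $C_R$ independent of the driver.

\begin{definition}
A sequence of coefficients $\bc^k$ with a common growth constant
\textbf{approximates} $\bc$ in either of the following cases: (C) holds and
$\bc^k\to\bc$ locally uniformly; or $\bc^k\to\bc$ almost everywhere and the
$\bc^k$ satisfy (E) with constants independent of $k$.
\end{definition}

We denote by $\bc_{(j)}$ the mollification of $\bc\I_{O_j}$ at scale $1/j$. These
functions are bounded and Lipschitz and have a common growth constant. They
converge to $\bc$ almost everywhere, and locally uniformly under (C). They need
not inherit (E).

\begin{lemma}
\label{Lem-lim}Consider two sequences approximating $\bc$. For each $k$ let $M^k$
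be a driver, and let $X^k$, $Y^k$ be $M^k$--solutions for the $k$th members of
the two sequences, with initial points tending to $x_0$. Then a subsequence of
$(M^k,X^k,Y^k)$ converges in law to a triple $(M,X,Y)$, where $M$ is a driver and
$X$, $Y$ are $M$--solutions for $\bc$ starting from $x_0$.
\end{lemma}

\begin{proof}
By (\ref{mom}) the laws of $(M^k,\langle M^k\rangle,X^k,Y^k)$ are tight. Pass to
a subsequence with limit $(M,A,X,Y)$. By uniform integrability, $M$ and $MM^T-A$
are martingales in the filtration of the limit. Since $\Sigma$ is closed and
convex, $A_t-A_s\in(t-s)\Sigma$. Thus $M$ is a driver. The process $X$ inherits
(\ref{mom}). In the case of almost everywhere convergence it also inherits
(\ref{Kr2}), first for continuous $f$ with compact support in $(0,T)\times O_R$
and then for Borel $f$. We claim that
\begin{equation}
\lim_{j\to\infty}\Big(\limsup_{k\to\infty}E\int_0^T|\bc^k-\bc_{(j)}|^2(X^k_t)dt
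+E\int_0^T|\bc-\bc_{(j)}|^2(X_t)dt\Big)=0. \label{appr}
\end{equation}
Indeed, the times when the process is outside $O_R$ contribute at most $CR^{-2}$,
by (\ref{mom}). Inside $O_R$ we use either uniform convergence, or (\ref{Kr2})
and dominated convergence.

Fix $j$ and $t$. By (\ref{mom}), the three integrals in (\ref{SDE}) with
coefficients $\bc_{(j)}$ are $L^2$--limits of their Riemann sums, uniformly in
$k$. Hence they converge in law, jointly with $X^k_t$, to the corresponding
integrals for $(M,X)$. Together with (\ref{appr}) this shows that $X$ is an
$M$--solution. The same argument applies to $Y$.
\end{proof}

\section{Solvability and pathwise uniqueness}

In both directions we need an auxiliary classical noise. Given an integer $N$,
let $\tilde G$, $\tilde\E$, $\tilde\cP$ correspond to the set
$\{\mathrm{diag}(a,I_N):a\in\Sigma\}$, and let $(B,W)$ be the canonical process.
The first marginal of each $\tilde P\in\tilde\cP$ belongs to $\cP$. If $\mu$ is
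Wiener measure, then $P\otimes\mu\in\tilde\cP$ for each $P\in\cP$. Hence $L^2_G$
and $M_G^2$ are isometrically contained in $L^2_{\tilde G}$ and $M^2_{\tilde G}$.

\subsection{From pathwise uniqueness to a $G$--solution}

\begin{proposition}
\label{Prop-suff}Assume (C) or (E). If pathwise uniqueness holds at $x_0$, then
there is a unique $G$--solution $X$, and $X\in\bar M_G^2$. Under (C) we also have
$\bc(X)\in\bar M_G^2$.
\end{proposition}

\begin{proof}
Two $G$--solutions agree under each $P\in\cP$, so only existence needs proof. For
an $n\times d$ matrix $A$ put
\[
\mathfrak{s}(A)=\min\{|a^{1/2}A^Tz|:a\in\Sigma,\ |z|=1\},
\]
which is a Lipschitz function of $A$. Define
\[
\underline{c}(x)=\inf_y\{(1\wedge\mathfrak{s}(\sigma(y)))+|x-y|\},\qquad
\epsilon_k=(\underline{c}-\mathfrak{s}(\sigma_{(k)}))^+ .
\]
These functions are bounded and Lipschitz, and
$\epsilon_k\leq C|\sigma_{(k)}-\sigma|$. Moreover
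\[
\sigma_{(k)}a\sigma_{(k)}^T+\epsilon_k^2I_n\geq\tfrac12\underline{c}^2I_n,
\qquad a\in\Sigma,
\]
and $\underline{c}>0$ under (E). Take $N=n$. In both cases the coefficients
$b_{(k)}$, $h_{(k)}$, $(\sigma_{(k)},\epsilon_kI_n)$ approximate $b$, $h$,
$(\sigma,0)$, for equations driven by $(B,W)$. Let $X^k$ be the corresponding
$\tilde G$--solutions given by Peng's theorem. Then
\begin{equation}
\lim_{k,l\to\infty}\ \sup_{\tilde P\in\tilde\cP}
E_{\tilde P}[\sup_{t\leq T}|X^k_t-X^l_t|^2]=0. \label{Cauchy}
\end{equation}
Otherwise these expectations stay above some $\varepsilon>0$ along sequences
$k_j,l_j\to\infty$ and $\tilde P_j$. Lemma \ref{Lem-lim} and (\ref{mom}) then
give two $M$--solutions from $x_0$ with $E[\sup_t|X_t-Y_t|^2]\geq\varepsilon$,
contrary to pathwise uniqueness.

By (\ref{Cauchy}), $X^k_t$ converges in $L^2_{\tilde G}(\cH_t)$ to some
$\tilde X_t$. Under each $\tilde P$ the process $\tilde X$ has a continuous
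version, and this version is a $B$--solution by Lemma \ref{Lem-lim}.

It remains to remove $W$. The map
$\Pi\xi(\omega)=\int\xi(\omega,w)\mu(dw)$ preserves bounded Lipschitz cylinder
functions, and $\E[|\Pi\xi|^2]\leq\tilde\E[|\xi|^2]$. It therefore extends to a
contraction from $L^2_{\tilde G}(\cH_t)$ to $L^2_G(\cH_t)$, which under each
$P\otimes\mu$ is the conditional expectation given $B$. Put
$X_t=\Pi\tilde X_t$. Under $P\otimes\mu\otimes\mu$ the processes $\tilde X(B,W)$
and $\tilde X(B,W')$ are $B$--solutions, so they coincide. Hence
$\tilde X_t=X_t$, $P\otimes\mu$--a.s., and $X$ has a version which is a
$B$--solution under $P$.

By (\ref{mom}) the map $t\mapsto X_t$ is continuous in $L_G^2$. Thus $X$ and all
the $\bc_{(j)}(X)$ belong to $\bar M_G^2$. As in (\ref{appr}),
\[
\sup_{P\in\cP}E_P\int_0^T|\bc-\bc_{(j)}|^2(X_t)dt\to0,
\]
and under (C) the supremum may be taken inside the time integral. So $\bc(X)$
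lies in the stated space. Equation (\ref{SDE}) holds under every $P\in\cP$, and
hence in $L^2_G$.
\end{proof}

\subsection{From a $G$--solution to pathwise uniqueness}

We use the following result of Dong, Krylov and Li
\cite[Theorem 1.1 and Remark 1.3]{DKL}. Let $\mathcal{L}^a$, $a\in\Sigma$, be
uniformly elliptic second order operators without zero order term on a closed
ball of $\R^D$. Suppose that their coefficients are uniformly bounded, Borel in
the space variable and continuous in $a$, and that the leading coefficients are
jointly continuous. Let $p>D+1$, and let $g\in W_p^{1,2}$ on a finite cylinder
over the ball. Then the equation $\partial_su+\sup_a\mathcal{L}^au=0$ has a
solution $u\in W_p^{1,2}$ which equals $g$ on the lateral and terminal boundary.

\begin{lemma}
\label{Lem-dom}Assume (E) and let $\sigma$ be continuous. Let $X$ be a
$G$--solution and $Y$ an $M$--solution, both starting from $x_0$. Then, for
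$0<t_1<\dots<t_m=t\leq T$ and each bounded Lipschitz function $\phi$,
\[
E[\phi(Y_t,M_{t_1},\dots,M_{t_m})]\leq\E[\phi(X_t,B_{t_1},\dots,B_{t_m})].
\]
\end{lemma}

\begin{proof}
We may assume that $\phi$ is smooth. Take $N=md$ and $D=n+md$, and adjoin to $M$
an independent Brownian motion $W=(W^1,\dots,W^m)$ in $\R^{N}$. For
$\varepsilon>0$ set
\[
V^Y_s=(Y_s,\ M_{s\wedge t_1}+\varepsilon W^1_s,\ \dots,\
M_{s\wedge t_m}+\varepsilon W^m_s).
\]
Define $V^X$ in the same way from $(X,B,W)$ on the $\tilde G$--space. Both
processes start from $v_0=(x_0,0)$. Write $v=(x,y)\in\R^n\times\R^{N}$, and let
$\hat\sigma(s,v)$ be the $D\times d$ matrix with the blocks $\sigma(x)$,
$\I_{s\leq t_1}I_d,\dots,\I_{s\leq t_m}I_d$. The generator which corresponds to
the covariance $a$ is
\begin{align*}
\mathcal{L}^au&=\tfrac12\tr[a\,\eta[u]]+(b,D_xu)
+\tfrac{\varepsilon^2}2\Delta_yu,\\
\eta[u]&=\hat\sigma^TD^2u\,\hat\sigma+\big((h_{ij}+h_{ji},D_xu)\big)_{i,j=1}^d .
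\end{align*}
The quadratic form of its leading part at $z=(z_x,z_y)$ is half of
$|a^{1/2}\hat\sigma^Tz|^2+\varepsilon^2|z_y|^2$. By (E) this vanishes only for
$z=0$. By compactness, the operators are uniformly elliptic on each ball
$O_R\subset\R^D$.

Fix $R>|v_0|$ and $p>D+1$. There is $u\in W^{1,2}_p((0,t)\times O_R)$ with
$\partial_su+\sup_a\mathcal{L}^au=0$ and $u=\phi$ on the lateral and terminal
boundary. To obtain it, apply the quoted theorem backwards on the intervals
$(t_{i-1},t_i)$, $t_0=0$, where the coefficients do not depend on time. On the
last interval take $g=\phi$. On each earlier one take for $g$ the solution just
constructed, composed with the decreasing affine map of $[t_{i-1},t_i]$ onto
$[t_i,t_{i+1}]$.

Choose $u_k\in C_c^\infty(\R^{1+D})$ converging to $u$ in $W^{1,2}_p$, and hence
uniformly, on the cylinder. Then
$f_k=\partial_su_k+\sup_a\mathcal{L}^au_k\to0$ in $L^p$ there. Let $V$ be $V^Y$,
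or $V^X$ under some $\tilde P\in\tilde\cP$. Let $\zeta$ be the minimum of $t$ and
the exit time of $V$ from $O_R$, and put $\eta^k_s=\eta[u_k](s,V_s)$. We apply
It\^o's formula to $u_k$, and (\ref{Kr}) in dimension $D$ to $|f_k|$. This gives
\begin{equation}
E[\phi(V_\zeta)]=u(0,v_0)
-E\int_0^\zeta\big(G(\eta^k_s)-\tfrac12\tr[a_s\eta_s^k]\big)ds+o(1) \label{ver}
\end{equation}
as $k\to\infty$, uniformly in $\tilde P$. The integrand is nonnegative, so
$E[\phi(V^Y_\zeta)]\leq u(0,v_0)$.

For $V=V^X$ we have $\eta^k\in M^2_{\tilde G}$. Indeed, on each interval
$(t_{i-1},t_i)$ its first term is a bounded uniformly continuous function of
$(s,V_s)$. Its second term is a product of $h(X)\in M^2_G$ with a bounded
Lipschitz function of $(s,V_s)$. Apply (\ref{Gmart}) for $\tilde G$ to
$\mathrm{diag}(\eta^k,0)$:
\[
\inf_{\tilde P\in\tilde\cP}E_{\tilde P}\int_0^t
\big(G(\eta^k_s)-\tfrac12\tr[a_s\eta_s^k]\big)ds=0 .
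\]
With (\ref{ver}) this yields
\[
\sup_{\tilde P\in\tilde\cP}E_{\tilde P}[\phi(V^X_\zeta)]\geq u(0,v_0)
\geq E[\phi(V^Y_\zeta)].
\]
By (\ref{mom}) the probability of $\{\zeta<t\}$ tends to zero as $R\to\infty$,
uniformly in $\tilde P$. We let $R\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\begin{theorem}
\label{Thm-YW}\textbf{(i)} Under (C) or (E), pathwise uniqueness at $x_0$ implies
that (\ref{SDE}) has a unique $G$--solution.\newline
\textbf{(ii)} If (E) holds and $\sigma$ is continuous, then (\ref{SDE}) has a
$G$--solution if and only if pathwise uniqueness holds at $x_0$.
\end{theorem}

\begin{proof}
By Proposition \ref{Prop-suff} only the necessity in (ii) is left. Let $X$ be a
$G$--solution, $t\in(0,T]$ and $\delta>0$. Since $X_t\in L^2_G(\cH_t)$, there are
times $t_1<\dots<t_m=t$ and a bounded Lipschitz $\varphi$ with
$\E[|X_t-\varphi(B_{t_1},\dots,B_{t_m})|]\leq\delta$. Lemma \ref{Lem-dom} with
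$\phi(x,y)=1\wedge|x-\varphi(y)|$ gives
\[
E[1\wedge|Y_t-\varphi(M_{t_1},\dots,M_{t_m})|]\leq\delta
\]
for every $M$--solution $Y$ from $x_0$. Two such solutions therefore satisfy
$E[1\wedge|Y_t-Y'_t|]\leq2\delta$, and $\delta$ is arbitrary.
\end{proof}

\begin{remark}
Ellipticity cannot be dropped in (ii), as $dX=|X|^{1/2}dt$, $X_0=0$, shows. We do
not know whether the continuity of $\sigma$ can be dropped there.
\end{remark}

\section{Osgood's condition in $L^n$}

Two solutions which separate must cross all the dyadic scales one after another.
The next lemma estimates these crossings together. Its constant does not depend
on their number.

\begin{lemma}
\label{Lem-stage}Assume (E). Let $X$ be an $M$--solution and $O$ a ball. There is
a constant $C$ such that
\[
\sum_{k=1}^Nc_k\,E\Big[1\wedge\int_{\theta_{k-1}}^{\theta_k}g_k(X_t)dt\Big]
\leq C\Big(\sum_{k=1}^Nc_k^{n+1}\|g_k\|_{L^n}^n\Big)^{\frac1{n+1}}
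\]
for all $N$, all stopping times $\theta_0\leq\dots\leq\theta_N\leq T$, all
$c_k\geq0$ and all bounded Borel functions $g_k\geq0$ which vanish outside $O$.
\end{lemma}

\begin{proof}
We let the process pause for one unit of time at each of
$\theta_1,\dots,\theta_N$. Precisely, for $u\in[0,T+N]$ put
\[
\lambda(u)=\inf\{t\geq0:t+\#\{k\geq1:\theta_k\leq t\}\geq u\},\qquad
\xi_u=X_{\lambda(u)}.
\]
This is a continuous time change. We have $\lambda(u)=u-k+1$ on the interval
$J_k=[\theta_{k-1}+k-1,\theta_k+k-1]$, and $\lambda(u)=\theta_k$ on
$J_k'=[\theta_k+k-1,\theta_k+k]$. The endpoints are stopping times of
$(\mathcal{F}_{\lambda(u)})$. In this filtration $\xi$ is a semimartingale to
which (\ref{Kr}) applies, and the two expectations on the right side of
(\ref{Kr}) are the same as for $X$.

Define a clock $S$ as follows. It vanishes up to time $\theta_0$. On $J_k$ it
starts from $k-1$ and grows at the rate $g_k(\xi_u)$, but it stops if it reaches
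$k$. On $J'_k$ it is brought up to $k$ at constant speed. Take
$f(s,x)=c_kg_k(x)^{n/(n+1)}$ for $s\in[k-1,k)$, and $f=0$ for $s\notin[0,N)$. On
$J_k\cap\{S<k\}$ the integrand on the left side of (\ref{Kr}) is at least
$c\,c_kg_k(\xi_u)$, where $c>0$ comes from (E). Since
$\|f\|_{L^{n+1}}^{n+1}=\sum_kc_k^{n+1}\|g_k\|_{L^n}^n$, the lemma follows.
\end{proof}

From now on the norm of $L^\infty$ means the true supremum.

\begin{proposition}
\label{Prop-PU}Let $p=\infty$, or let $p=n$ and assume (E). Suppose that every
point of $\R^n$ lies in an open ball $O$ on which there are bounded Borel
functions $g_k\geq0$ with $\sum_k(1+\|g_k\|_{L^p(O)})^{-1}=\infty$ and
\begin{equation}
2(x-y,b_a(x)-b_a(y))+|(\sigma(x)-\sigma(y))a^{1/2}|^2
\leq4^{-k}(g_k(x)+g_k(y)) \label{two}
\end{equation}
for all $a\in\Sigma$ and all $x,y\in O$ with $|x-y|\leq2^{-k}$. Here matrices
carry the Hilbert--Schmidt norm. Then pathwise uniqueness holds at every $x_0$.
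\end{proposition}

\begin{proof}
Let $X$, $Y$ be $M$--solutions from $x_0$ and $Z=X-Y$. Fix one of the balls $O$,
extend $g_k$ by zero, and put
\begin{gather*}
\theta=T\wedge\inf\{t:Z_t\neq0\},\qquad
\zeta=T\wedge\inf\{t\geq\theta:(X_t,Y_t)\notin O\times O\},\\
\tau_k=\zeta\wedge\inf\{t:|Z_t|\geq2^{-k}\},\qquad
A_k=\int_{\tau_{k+1}}^{\tau_k}(g_k(X_t)+g_k(Y_t))dt .
\end{gather*}
The probabilities $\pi_k=P(\tau_k<\zeta)$ increase to
$\pi=P(\theta<T,\ X_\theta\in O)$. Countably many of the balls cover $\R^n$, so
it is enough to prove that $\pi=0$.

Let $\tau$ be the first time in $[\tau_{k+1},\tau_k]$ at which the integral
defining $A_k$ reaches $1$, and let $\tau=\tau_k$ if there is none. On the event
$F=\{\tau_{k+1}<\zeta\}$ we have $4^k|Z_{\tau_{k+1}}|^2=1/4$. It\^o's formula and
(\ref{two}) give
\[
E[4^k|Z_\tau|^2\I_F]\leq\tfrac14\pi_{k+1}+E[1\wedge A_k].
\]
On $\{\tau_k<\zeta\}\subset F$ we have either $4^k|Z_\tau|^2=1$ or $A_k\geq1$.
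Therefore
\begin{equation}
\pi_k\leq\tfrac14\pi_{k+1}+2E[1\wedge A_k]. \label{rec}
\end{equation}
Suppose that $\pi>0$. Then $E[1\wedge A_k]\geq\pi/5$ for all $k\geq l$, if $l$ is
large. Put $c_k=(1+\|g_k\|_{L^p})^{-1}$ and $\Theta_m=\sum_{k=l}^mc_k$, so that
\[
\frac\pi5\,\Theta_m\leq\sum_{k=l}^mc_kE[1\wedge A_k].
\]
If $p=\infty$, the right side is at most $2T$. If $p=n$, we apply Lemma
\ref{Lem-stage} to $X$ and to $Y$ with the stopping times
$\tau_{m+1}\leq\dots\leq\tau_l$. Since $c_k^{n+1}\|g_k\|^n_{L^n}\leq c_k$, the
right side is at most $C\Theta_m^{1/(n+1)}$. Both bounds contradict
$\Theta_m\to\infty$.
\end{proof}

Given a ball $O$, we define
\[
\omega_p(f,r)=\sup_{|z|\leq r}\|f(\cdot+z)-f\|_{L^p(O)} .
\]

\begin{theorem}
\label{Thm-Osgood}Assume (E) and let $p=n$, or assume (C) and let $p=\infty$.
Suppose that every point of $\R^n$ lies in an open ball $O$ for which
(\ref{Osgood}) holds. Then (\ref{SDE}) has a unique $G$--solution for every $x_0$
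and $T$, and this solution belongs to $\bar M_G^2$.
\end{theorem}

\begin{proof}
For a locally bounded Borel function $f$, let $f_k^\sharp(x)$ be the average of
$|f(x+z)-f(x)|$ over $|z|\leq2^{1-k}$. Let $|x-y|\leq2^{-k}$. Averaging
$|f(x)-f(w)|+|f(w)-f(y)|$ over $|w-x|\leq2^{-k}$ we obtain
\[
|f(x)-f(y)|\leq2^n(f_k^\sharp(x)+f_k^\sharp(y)).
\]
Hence (\ref{two}) holds with
$g_k=C(2^kb^\sharp_k+2^kh^\sharp_k+4^k(\sigma^\sharp_k)^2)$. By Minkowski's
inequality, $\|f^\sharp_k\|_{L^q(O)}\leq\omega_q(f,2^{1-k})$ for
$1\leq q\leq\infty$. Let $\Omega(r)$ be the denominator in (\ref{Osgood}). Then
$1+\|g_k\|_{L^p(O)}\leq C4^k\Omega(2^{1-k})$. Since $\Omega$ is nondecreasing,
\[
\int_{2^{1-k}}^{2^{2-k}}\frac{r\,dr}{\Omega(r)}
\leq\frac{6\cdot4^{-k}}{\Omega(2^{1-k})}\leq\frac{C}{1+\|g_k\|_{L^p(O)}} .
\]
Propositions \ref{Prop-PU} and \ref{Prop-suff} now apply.
\end{proof}

\begin{example}
If $f\in W^{1,q}_{loc}$, then $\omega_q(f,r)\leq Cr$. For $q=1$ the same is true
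of functions of locally bounded variation. Under (E), the theorem thus covers
$b,h\in W^{1,n}_{loc}$ and $\sigma\in W^{1,2n}_{loc}$, and also
$b,h\in BV_{loc}$ when $n=1$. More generally it is enough that
$\omega_n(b,r)+\omega_n(h,r)\leq Cr\log(1/r)$ and
$\omega_{2n}(\sigma,r)\leq Cr\sqrt{\log(1/r)}$ for small $r$.
\end{example}

\begin{remark}
For $n=1$ the term with $\sigma$ may be omitted from (\ref{Osgood}) if $\sigma$
satisfies the Yamada--Watanabe condition
$\int_{0+}(r+\omega_\infty(\sigma,r)^2)^{-1}dr=\infty$. Indeed, in the proof of
Proposition \ref{Prop-PU} the local time of $Z$ at zero then vanishes up to
$\zeta$, by \cite[Lemma IX.3.3]{RY}. Take $g_k=C2^k(b^\sharp_k+h^\sharp_k)$ and
apply Tanaka's formula to $2^k|Z|$. This gives (\ref{rec}) with $1/2$ in place of
$1/4$, and the rest of the proof is unchanged.
\end{remark}

\section{Equations without solution}

\subsection{Separation through a sequence of scales}

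By a \textbf{modulus} we mean a continuous nondecreasing function
$\rho:(0,\infty)\to(0,\infty)$ such that $\rho(0+)=0$ and $\rho(r)/r$ is
nonincreasing. A function $f$ has modulus $\rho$ if
$|f(x)-f(y)|\leq\rho(|x-y|)$ for $x\neq y$. By \textbf{scales} we mean numbers
$r_k>0$ with $r_0=1$ and $r_{k+1}\leq2^{-10}r_k$.

The coefficients in this section are uniformly convergent series of smooth
functions, with one term for each $k\geq1$. For every $m$ we shall construct a
driver $M$ and two $M$--solutions $X$, $Y$ for the $m$th partial sums, starting
from $x_0+r_me_1/2$ and $x_0-r_me_1/2$. We write
\[
Z=X-Y,\qquad U=\tfrac12(X+Y),\qquad\tau_k=T\wedge\inf\{t:|Z_t|\geq r_k\}.
\]
Thus $\tau_m=0$. For $1\leq k<m$ we call $[\tau_{k+1},\tau_k]$ \textbf{stage}
$k$. In each stage the driver is defined by a feedback from $(X,Y)$. After
$\tau_1$ it has any fixed covariance in $\Sigma$. Constants do not depend on $k$
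or $m$.

Some of the examples are concentrated near the origin. For these we fix $n\geq2$,
$\beta\in(1,2)$ and $\alpha\in(2-\beta,1)$, and we set
\[
w_k=4^{-k},\qquad\delta=\frac{1-\alpha}{4n},\qquad
Q_k(u)=\delta I_n+\frac{uu^T}{|u|^2+w_k^2}.
\]
This covariance is mainly radial, as for Pucci's extremal operators, so that the
process returns often to the origin. We choose $K$ so large that
\begin{equation}
2n\delta+s-(2-\alpha)s^2\leq-n\delta\qquad\text{for }\
\frac{K^2}{K^2+1}\leq s\leq1. \label{K}
\end{equation}
This is possible because the left side equals $-2n\delta$ at $s=1$. We also fix
$\psi\in C_c^\infty(\R^n)$ with $0\leq\psi\leq1$ and $\psi=1$ on $O_{K+1}$.

\begin{lemma}
\label{Lem-sep}Assume (C) and (E), and suppose that pairs $X,Y$ as above exist
for all $m$. Then there is no $G$--solution from $x_0$ in either of the following
cases.\newline
\textbf{(A)} $E[\tau_k-\tau_{k+1}]\leq C4^{-k}\log(r_k/r_{k+1})$, and the right
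side is summable in $k$.\newline
\textbf{(B)} $x_0=0$, the drift of $U$ is bounded by $C$, and in stage $k$
\[
d\langle U\rangle_t=\lambda_t(Q_k(U_t)+N_t)dt,\qquad
E\int_{\tau_{k+1}}^{\tau_k}\I_{|U_t|\leq Kw_k}dt\leq Cw_k^\beta,
\]
where $C^{-1}\leq\lambda_t\leq C$ and $N_t$ is a nonnegative matrix with
$\tr\,N_t\leq n\delta$.
\end{lemma}

\begin{proof}
It suffices to find $l$ such that $P(\tau_l<T)\geq1/2$ for all $m>l$. Lemma
\ref{Lem-lim} then gives two $M$--solutions from $x_0$ with
$P(\sup_t|X_t-Y_t|\geq r_l)\geq1/2$, and Theorem \ref{Thm-YW}(ii) applies. In
case (A) we sum over $k\geq l$ and get $E[\tau_l]\leq T/2$ for large $l$, which
is enough.

In case (B) put $\varrho=(|u|^2+w_k^2)^{1/2}$ and $s=|u|^2/\varrho^2$. The
Hessian of $\varrho^\alpha$ is
$\alpha\varrho^{\alpha-2}(I_n-(2-\alpha)uu^T/\varrho^2)$. In stage $k$ the drift
of $\varrho^\alpha(U_t)$ is therefore at most
\[
\tfrac\alpha2\lambda_t\varrho^{\alpha-2}\big(2n\delta+s-(2-\alpha)s^2\big)
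+C\varrho^{\alpha-1}.
\]
By (\ref{K}) there is $\varrho_0>0$ such that this is at most
$-1+Cw_k^{\alpha-2}\I_{|U_t|\leq Kw_k}$ whenever $|U_t|\leq\varrho_0$ and
$w_k\leq\varrho_0$. Let $\zeta$ be the minimum of $T$ and the exit time of $U$
from $O_{\varrho_0}$, and let $w_l\leq\varrho_0$. We apply It\^o's formula in
each stage up to $\zeta$, use
$|u|^\alpha\leq\varrho^\alpha\leq|u|^\alpha+w_k^\alpha$, and sum over
$l\leq k<m$:
\[
E[|U_{\tau_l\wedge\zeta}|^\alpha+\tau_l\wedge\zeta]
\leq C\sum_{k\geq l}(w_k^\alpha+w_k^{\alpha+\beta-2}).
\]
The right side tends to zero as $l\to\infty$. On $\{\tau_l=T\}$ the random
variable on the left is at least $\varrho_0^\alpha\wedge T$. This gives the
required $l$.
\end{proof}

\subsection{Additive noise}

When the volatility is constant, the oscillations of a drift average out along
the path. We prevent this by letting the volatility oscillate in resonance with
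the drift, at the scale of the current distance between the two solutions.

Let $n=d$, and let $\ell_k\geq0$ be smooth functions on $\R^n$ such that
$\sum_kr_k\|\ell_k\|_{C^2}<\infty$. Consider
\begin{equation}
dX=b(X)dt+dB,\qquad b(x)=e_1\sum_{k\geq1}r_k\ell_k(x)\sin(x^1/r_k). \label{add}
\end{equation}

\begin{lemma}
\label{Lem-add}Let $\bar v>0$ and $\epsilon\in(0,1)$. Let $a_k:\R^n\to\Sigma$ be
smooth maps, each with bounded first and second derivatives, such that
\[
a_k^{11}(u)=v_k(u^1):=\frac{\bar v}{1+\epsilon\cos(u^1/r_k)} .
\]
In stage $k$ let $dM=a_k(U)^{1/2}dW$, where $W$ is a Brownian motion. Then
\[
E\int_{\tau_{k+1}}^{\tau_k}\ell_k(U_t)dt\leq C\log(r_k/r_{k+1}).
\]
\end{lemma}

\begin{proof}
The map $a_k^{1/2}$ is Lipschitz \cite[Theorem 5.2.3]{SV}. So in each stage
$(X,Y)$ solves a Lipschitz system and is well defined. The noise cancels in $Z$.
Hence $Z=ze_1$, where $z>0$ and $|\dot z|\leq C$. Put
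$s_j(z)=(2r_j/z)\sin(z/2r_j)$, so that $|s_j|\leq1$ and $|s_j'|\leq1/r_j$.
Replacing $\ell_j(X)$ and $\ell_j(Y)$ by $\ell_j(U)$ changes $\dot z$ by at most
$z\sum_jr_j\|\ell_j\|_{C^1}$. Thus
\begin{equation}
\frac{d}{dt}\log z=\sum_{j\leq m}\ell_j(U)s_j(z)\cos(U^1/r_j)+O(1). \label{logz}
\end{equation}
Fix $k$. The function
$\cos(y/r_j)(1+\epsilon\cos(y/r_k))-\frac\epsilon2\I_{j=k}$ of $y\in\R$ is a
combination of at most three cosines, with coefficients at most $1$ and
frequencies at least $1/(2r_j)$. We multiply it by $-2/\bar v$ and integrate each
cosine twice. This gives a function $\chi_j$ with
\begin{equation}
\tfrac12v_k\chi_j''+\cos(y/r_j)=\frac{\epsilon v_k}{2\bar v}\I_{j=k},\qquad
|\chi_j|\leq Cr_j^2,\qquad|\chi_j'|\leq Cr_j . \label{corr}
\end{equation}
The corrector $\chi(z,u)=\sum_{j\leq m}\ell_j(u)s_j(z)\chi_j(u^1)$ is bounded by
$C$, and so are $\partial_z\chi$ and $D_u\chi$. The terms of $D^2_u\chi$ which do
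not contain $\chi_j''$ are bounded by $C\sum_jr_j\|\ell_j\|_{C^2}$. By It\^o's
formula, (\ref{logz}) and (\ref{corr}), the drift of $\log z+\chi(z,U)$ in stage
$k$ equals
\[
\frac{\epsilon v_k(U^1)}{2\bar v}\,\ell_k(U)s_k(z)+O(1)
\geq\frac\epsilon8\,\ell_k(U)-C .
\]
Here we used $v_k\geq\bar v/2$, and $s_k(z)\geq1/2$ for $z\leq r_k$. The
martingale part has a bounded integrand. During the stage $\log z$ increases by
at most $\log(r_k/r_{k+1})$, and this number is larger than $1$. We conclude by
taking expectations.
\end{proof}

\begin{theorem}
\label{Thm-add}Let $G$ be nonlinear, let $\rho$ be a modulus, and fix
$x_0\in\R^d$ and $T>0$. The equation $dX=b(X)dt+dB$ has a $G$--solution for every
bounded $b$ with modulus $\rho$ if and only if $\int_{0+}dr/\rho(r)=\infty$.
\end{theorem}

\begin{proof}
Sufficiency is contained in Theorem \ref{Thm-Osgood}. Suppose that the integral
converges. Take the scales given by Lemma \ref{Lem-scales} for $L(r)=\rho(r)/r$,
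and put $\ell_k=4^k/16$. By Lemma \ref{Lem-mod}, the drift in (\ref{add}) has
modulus $\rho$. It is bounded and depends on $x^1$ only.

Since $\Sigma$ is not a point, we can choose orthonormal coordinates and a closed
segment $\Sigma'\subset\Sigma$ on which $a^{11}$ is positive and not constant.
Let $G'$ correspond to $\Sigma'$. Its norms are dominated by those of $G$. So the
first coordinate of a $G$--solution would be a $G'$--solution of the scalar
equation $dX^1=b^1(X^1)dt+dB^1$, which satisfies (C) and (E) for $\Sigma'$.

Let $\bar v$ be the value of $a^{11}$ at the midpoint of $\Sigma'$. For small
$\epsilon$ there is a unique $a_k(u)\in\Sigma'$ with $a_k^{11}(u)=v_k(u^1)$. By
Lemma \ref{Lem-add}, the first coordinates of $X$ and $Y$ satisfy (A). Lemma
\ref{Lem-sep} shows that the scalar equation has no $G'$--solution.
\end{proof}

\begin{example}
Let $d=1$ and $\Gamma=[\sigma_*,\sigma^*]$ with $0\leq\sigma_*<\sigma^*$. The
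same proof, with $r_k=2^{-10k}$ and $\ell_k=4^k$, shows that
\[
dX_t=\sum_{k\geq1}2^{-8k}\sin(2^{10k}X_t)\,dt+dB_t
\]
has no $G$--solution, from any initial point and on any time interval. The drift
is a Weierstrass function, H\"older continuous of order $4/5$. For
$\sigma_*=\sigma^*>0$ the equation has a unique strong solution \cite{Zv}.
\end{example}

\subsection{Optimality of the integral test and of the exponents}

The integral in (\ref{Osgood}) may converge although it diverges for the drifts
and for $\sigma$ taken separately. We therefore need an example in which they act
together.

Let $n\geq2$, and identify $\R^2$ with the span of $e_1,e_2$ in $\R^n$. Take
$d=n+32$ and write $B=(B^0,B',B'')$, where $B^0\in\R^n$ and $B'$, $B''$ are
$2\times8$ matrices. Fix $\delta_0\in(0,1]$. Let $\Sigma$ consist of the block
diagonal matrices $\mathrm{diag}(a^0,a',a'')$ with $\delta_0I\leq a^0\leq2I$ and
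$0\leq a',a''\leq2I$. Let $H_t$ be the $2\times8$ matrix with entries
$\langle B''_{ij}\rangle_t-t$. For bounded continuous $\Phi,\Psi:\R^n\to\R^8$
consider
\begin{equation}
dX=dB^0+dB'\,\Phi(X)+dH\,\Psi(X). \label{mult}
\end{equation}
This equation has the form (\ref{SDE}) and satisfies (C) and (E). Its drifts $b$,
$h$ are linear in $\Psi$, and $\sigma$ is affine in $\Phi$.

We now construct the pairs $X,Y$. In this paragraph $\Phi$ and $\Psi$ stand for
the $m$th partial sums. The difference $Z$ stays in $\R^2$. Put $\nu=Z/|Z|$, let
$\nu^\perp$ be its rotation by a right angle, and write
$\Delta\Phi=\Phi(X)-\Phi(Y)$ and $\Delta\Psi=\Psi(X)-\Psi(Y)$. With independent
Brownian motions $W^0\in\R^n$, $W'\in\R^8$ and $W_{ij}\in\R$, define in stage $k$
\begin{gather*}
dM^0=a_k^0(U)^{1/2}dW^0,\qquad dM'=\nu^\perp(dW')^T,\\
dM''_{ij}=\sqrt{1+y_{ij}}\,dW_{ij},\qquad
y=\frac{\nu\,\Delta\Psi^T}{|\Delta\Psi|+|Z|}.
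\end{gather*}
Here $a^0_k$ will be $I_n$, with $\delta_0=1$, or $Q_k$, with $\delta_0=\delta$.
The covariance of $M$ lies in $\Sigma$. The system for $(X,Y)$ has bounded
coefficients, which are locally Lipschitz on $\{Z\neq0\}$. We have
$dZ=\nu^\perp(\Delta\Phi,dW')+y\Delta\Psi\,dt$. The noise is orthogonal to $Z$,
so It\^o's formula gives
\begin{equation}
\frac d{dt}\log|Z|=\frac{|\Delta\Phi|^2}{2|Z|^2}
+\frac{|\Delta\Psi|^2}{|Z|(|\Delta\Psi|+|Z|)} . \label{grow}
\end{equation}
In particular $|Z|$ is nondecreasing. Hence the pair is defined on all of
$[0,T]$, and $r_{k+1}\leq|Z|\leq r_k$ during stage $k$.

\begin{theorem}
\label{Thm-test}Let $n\geq2$, let $\rho$ and $\kappa$ be moduli, and fix $x_0$
and $T$. Consider all equations (\ref{SDE}), with arbitrary $d$ and $\Gamma$, in
which $b$ and $h$ have modulus $\rho$ and $\sigma$ has modulus $\kappa$. Then
these three statements are equivalent.\newline
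\textbf{(i)} $\int_{0+}\frac{r\,dr}{r\rho(r)+\kappa(r)^2}=\infty$.\newline
\textbf{(ii)} Each of these equations has a unique $G$--solution.\newline
\textbf{(iii)} Each of these equations which has bounded coefficients and
satisfies (E) has a $G$--solution.
\end{theorem}

\begin{proof}
Since $r\leq C\rho(r)$ for $r\leq1$, Theorem \ref{Thm-Osgood} shows that (i)
implies (ii). Clearly (ii) implies (iii). Suppose that (i) fails. Take the scales
of Lemma \ref{Lem-scales} for $L(r)=\rho(r)/r+\kappa(r)^2/r^2$, and let
$\mathcal{I}=\{k:4^kr_k\leq2\rho(r_k)\}$. Since $L(r_k)\geq4^k$, we have
$2^kr_k\leq2\kappa(r_k)$ for $k\notin\mathcal{I}$.

Let $\Psi$ be $\varepsilon$ times the series (\ref{F}) with
$\ell_k=4^k\I_{k\in\mathcal{I}}$. Let $\Phi$ be $\varepsilon$ times that series
with $\ell_k=2^k\I_{k\notin\mathcal{I}}$. By Lemma \ref{Lem-mod}, the
coefficients of (\ref{mult}) have the required moduli if $\varepsilon>0$ is
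small. Take $a_k^0=I_n$. During stage $k$, Lemma \ref{Lem-low} gives
$|\Delta\Psi|\geq\frac\varepsilon24^k|Z|$ if $k\in\mathcal{I}$, and
$|\Delta\Phi|\geq\frac\varepsilon22^k|Z|$ otherwise. In both cases the right side
of (\ref{grow}) is at least $c4^k$. So (A) holds, and (iii) fails by Lemma
\ref{Lem-sep}.
\end{proof}

\begin{theorem}
\label{Thm-exp}Let $n\geq2$ and $x_0=0$.\newline
\textbf{(i)} If $1\leq p<n$, there are a set $\Sigma$ of positive definite
matrices and a continuous, compactly supported $b\in W^{1,p}$ such that
$dX=b(X)dt+dB$ has no $G$--solution for any $T>0$.\newline
\textbf{(ii)} If $1\leq p<2n$, there are $d$, $\Sigma$ and a bounded continuous
$\sigma\in W^{1,p}_{loc}$ satisfying (E) such that $dX=\sigma(X)dB$ has no
$G$--solution for any $T>0$.
\end{theorem}

\begin{proof}
We take $r_k=w_k^5=2^{-10k}$ and verify (B).

(i) Choose $\beta\in(1,2)$ with $\beta<n/p$, and use (\ref{add}) with
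$\ell_k=w_k^{-\beta}\psi(\cdot/w_k)$. Then
$r_k\|\ell_k\|_{C^2}\leq Cw_k^{3-\beta}$ is summable. The $k$th term of $b$ has
$W^{1,p}$--norm at most $Cw_k^{n/p-\beta}$, so $b\in W^{1,p}$. Let
\[
\Sigma=\{a:\tfrac\delta3I_n\leq a\leq\tfrac4\delta I_n\},\qquad
\bar v=1,\qquad\epsilon=\tfrac12,\qquad a_k=v_kQ_k/Q_k^{11}.
\]
The eigenvalues of $Q_k$ lie in $[\delta,2]$ and $v_k\in[2/3,2]$, so $a_k$ takes
values in $\Sigma$. Lemma \ref{Lem-add} gives (B) with $N_t=0$.

(ii) Choose $\beta\in(1,2)$ with $\beta<2n/p$. Use (\ref{mult}) with $\Psi=0$ and
$a^0_k=Q_k$. Let $\Phi$ be $\varepsilon$ times the series (\ref{F}) with
$\ell_k=w_k^{-\beta/2}\psi(\cdot/w_k)$. Its $k$th term has $W^{1,p}$--norm at
most $Cw_k^{n/p-\beta/2}$, so $\Phi\in W^{1,p}$. In stage $k$ the covariance of
$U$ is $Q_k(U)+N_t$, where
$N_t=\frac14|\Phi(X)+\Phi(Y)|^2\nu^\perp(\nu^\perp)^T$. For small $\varepsilon$
we have $\tr\,N_t\leq n\delta$. If $|U|\leq Kw_k$ in stage $k$, then
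$\psi(X/w_j)=\psi(Y/w_j)=1$ for all $j\leq k$. Lemma \ref{Lem-low} with
$\Lambda=2^\beta$ and (\ref{grow}) therefore give
\[
\frac d{dt}\log|Z|\geq\frac{\varepsilon^2}8w_k^{-\beta}\,\I_{|U|\leq Kw_k}.
\]
Integrating over the stage we obtain (B).
\end{proof}

\begin{remark}
These three theorems concern classes of coefficients. A particular equation may
be solvable although (\ref{Osgood}) fails, for instance because the one--sided
condition (\ref{two}) holds. For a single elliptic equation with continuous
$\sigma$, the exact criterion is Theorem \ref{Thm-YW}(ii).
\end{remark}

\section{Appendix: Estimates for lacunary series}

\begin{lemma}
\label{Lem-scales}Let $L:(0,1]\to(0,\infty)$ be continuous and nonincreasing,
with $\int_0^1\frac{dr}{rL(r)}<\infty$. Then there are scales such that
$L(r_k)\geq4^k$ for $k\geq1$ and $\sum_k4^{-k}\log(r_k/r_{k+1})<\infty$.
\end{lemma}

\begin{proof}
We have $L(0+)=\infty$. Let $r_{k+1}$ be the largest $r\leq2^{-10}r_k$ with
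$L(r)\geq4^{k+1}$. Then $L<4^{k+1}$ on $(r_{k+1},2^{-10}r_k]$, and so
\[
4^{-k-1}\log\frac{2^{-10}r_k}{r_{k+1}}\leq\int_{r_{k+1}}^{r_k}\frac{dr}{rL(r)} .
\]
We sum over $k$.
\end{proof}

\begin{lemma}
\label{Lem-mod}Let $2\leq\Lambda\leq4$ and let $\rho$ be a modulus. If
$\Lambda^kr_k\leq2\rho(r_k)$ for all $k$ in a set $\mathcal{I}$, then
$\sum_{k\in\mathcal{I}}\Lambda^k(r\wedge r_k)\leq8\rho(r)$ for all $r>0$.
\end{lemma}

\begin{proof}
The terms with $r_k\geq r$ add up to at most twice the last of them, which is at
most $2r\rho(r_k)/r_k\leq2\rho(r)$. The terms with $r_k<r$ add up to at most
twice the first of them, which is at most $2\rho(r_k)\leq2\rho(r)$.
\end{proof}

For $x\in\R^n$, $n\geq2$, put
$\mathbf{e}(x)=(e^{ix^1},e^{ix^2})\in\mathbb{C}^2$. Given $\Lambda\in[2,4]$ and
functions $0\leq\ell_k\leq\Lambda^k$, $k\geq1$, define a map into
$\mathbb{C}^4=\R^8$ by
\begin{equation}
F(x)=\Big(\sum_{k\text{ odd}}r_k\ell_k(x)\mathbf{e}(x/r_k),\
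\sum_{k\text{ even}}r_k\ell_k(x)\mathbf{e}(x/r_k)\Big). \label{F}
\end{equation}
The partial sums of $F$ are of the same form.

\begin{lemma}
\label{Lem-low}Let $x-y$ lie in the span of $e_1,e_2$, with
$r_{k+1}\leq|x-y|\leq r_k$. Suppose that $\ell_j(x)=\ell_j(y)$ for $j\leq k$ and
that $\ell_k(x)=\Lambda^k$. Then $|F(x)-F(y)|\geq\frac12\Lambda^k|x-y|$.
\end{lemma}

\begin{proof}
Put $r=|x-y|$ and consider the sum in (\ref{F}) which contains the $k$th term.
Since $2\sin(t/2)\geq0.95\,t$ on $[0,1]$, the increment of this term has length
at least $0.95\,\Lambda^kr$. The earlier terms contribute at most
$\Lambda^kr/(\Lambda^2-1)\leq\Lambda^kr/3$. The later ones contribute at most
\[
2\sqrt2\sum_{i\geq1}\Lambda^{k+2i}r_{k+2i}
\leq2\sqrt2\,\Lambda^kr_{k+1}\sum_{i\geq1}16^i\,2^{-10(2i-1)}
\leq0.05\,\Lambda^kr .
\]
The claim follows from the triangle inequality.
\end{proof}

\begin{thebibliography}{99}
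\bibitem{As}Assouad, P. (1983) Plongements lipschitziens dans $\R^n$,
\emph{Bull. Soc. Math. France} 111, 429--448.

\bibitem{BL}Bai, X. and Lin, Y. (2014) On the existence and uniqueness of
solutions to stochastic differential equations driven by $G$-Brownian motion with
integral-Lipschitz coefficients, \emph{Acta Math. Appl. Sin. Engl. Ser.} 30,
589--610; arXiv:1002.1046.

\bibitem{Bar}Barlow, M.T. (1982) One dimensional stochastic differential
equations with no strong solution, \emph{J. London Math. Soc.} 26, 335--347.

\bibitem{CJ}Champagnat, N. and Jabin, P.-E. (2018) Strong solutions to stochastic
differential equations with rough coefficients, \emph{Ann. Probab.} 46,
1498--1541.

\bibitem{Ch}Cherny, A.S. (2002) On the uniqueness in law and the pathwise
uniqueness for stochastic differential equations, \emph{Theory Probab. Appl.} 46,
406--419.

\bibitem{CDL}Crippa, G. and De Lellis, C. (2008) Estimates and regularity results
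for the DiPerna--Lions flow, \emph{J. Reine Angew. Math.} 616, 15--46.

\bibitem{DHP}Denis, L., Hu, M. and Peng, S. (2011) Function spaces and capacity
related to a sublinear expectation: application to $G$-Brownian motion paths,
\emph{Potential Anal.} 34, 139--161.

\bibitem{DNS}Dolinsky, Y., Nutz, M. and Soner, H.M. (2012) Weak approximation of
$G$-expectations, \emph{Stochastic Process. Appl.} 122, 664--675.

\bibitem{DKL}Dong, H., Krylov, N.V. and Li, X. (2013) On fully nonlinear elliptic
and parabolic equations with VMO coefficients in domains, \emph{St. Petersburg
Math. J.} 24, 39--69; arXiv:1008.3374.

\bibitem{Gao}Gao, F. (2009) Pathwise properties and homeomorphic flows for
stochastic differential equations driven by $G$-Brownian motion, \emph{Stochastic
Process. Appl.} 119, 3356--3382.

\bibitem{GPP}Guo, X., Pan, C. and Peng, S. (2012) Martingale problem under
nonlinear expectations, arXiv:1211.2869.

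\bibitem{GK}Gy\"ongy, I. and Krylov, N.V. (1996) Existence of strong solutions
for It\^o's stochastic equations via approximations, \emph{Probab. Theory Related
Fields} 105, 143--158.

\bibitem{HR}Hess-Childs, E. and Rowan, K. (2026) Sharp pathwise nonuniqueness for
additive SDEs, arXiv:2604.23883.

\bibitem{HWZ}Hu, M., Wang, F. and Zheng, G. (2016) Quasi-continuous random
variables and processes under the $G$-expectation framework, \emph{Stochastic
Process. Appl.} 126, 2367--2387.

\bibitem{KN}Kaneko, H. and Nakao, S. (1988) A note on approximation for
stochastic differential equations, \emph{S\'eminaire de Probabilit\'es XXII},
Lecture Notes in Math. 1321, 155--162.

\bibitem{Kr86}Krylov, N.V. (1986) On estimates of the maximum of a solution of a
parabolic equation and estimates of the distribution of a semimartingale,
\emph{Mat. Sb.} 130, 207--221.

\bibitem{Kr20}Krylov, N.V. (2020) On time inhomogeneous stochastic It\^o
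equations with drift in $L_{d+1}$, arXiv:2005.08831.

\bibitem{LL}Li, H. and Luo, D. (2015) A unified treatment for ODEs under Osgood
and Sobolev type conditions, \emph{Bull. Sci. Math.} 139, 114--133.

\bibitem{LLL}Li, X., Lin, X. and Lin, Y. (2016) Lyapunov-type conditions and
stochastic differential equations driven by $G$-Brownian motion, \emph{J. Math.
Anal. Appl.} 439, 235--255.

\bibitem{Peng}Peng, S. (2008) Multi-dimensional $G$-Brownian motion and related
stochastic calculus under $G$-expectation, \emph{Stochastic Process. Appl.} 118,
2223--2253; arXiv:math/0601699.

\bibitem{RY}Revuz, D. and Yor, M. (1999) \emph{Continuous Martingales and
Brownian Motion}, 3rd ed., Springer.

\bibitem{SV}Stroock, D.W. and Varadhan, S.R.S. (1979) \emph{Multidimensional
Diffusion Processes}, Springer.

\bibitem{Ver}Veretennikov, A.Yu. (1980) On strong solutions and explicit formulas
for solutions of stochastic integral equations, \emph{Mat. Sb.} 111, 434--452.

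\bibitem{WY}Watanabe, S. and Yamada, T. (1971) On the uniqueness of solutions of
stochastic differential equations II, \emph{J. Math. Kyoto Univ.} 11, 553--563.

\bibitem{YW}Yamada, T. and Watanabe, S. (1971) On the uniqueness of solutions of
stochastic differential equations, \emph{J. Math. Kyoto Univ.} 11, 155--167.

\bibitem{Zv}Zvonkin, A.K. (1974) A transformation of the phase space of a
diffusion process that removes the drift, \emph{Mat. Sb.} 93, 129--149.
\end{thebibliography}

\end{document}
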